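# Sharp surface plasmon in a 2D system of localized interacting electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature density response of disordered 2D electrons with Coulomb interaction, working directly with the many-body Hamiltonian. The disorder consists of a short-range potential and a long-wavelength Gaussian potential of remote charges. We prove that, above a pinning frequency, the oscillator strength is concentrated at the classical plasma frequency. The relative width of the line is bounded by a power of the ratio of the two frequencies, uniformly in the system size. The result holds with or without a gate and needs no assumption about the ground state. For strong unscreened interaction it remains valid when impenetrable walls confine the electrons to cells of size $\xi$. A system with strictly zero d.c. conductivity then carries a sharp plasmon whose wavelength is much larger than $\xi$.

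## I. INTRODUCTION

Non-interacting electrons in two dimensions (2D) are expected to be localized by any disorder [1]. For the lattice model a proof has recently been announced [2]. A clean layer, on the other hand, carries a plasma wave [3] with

$$\omega_q^2=\frac{nq^2v_q}{m},\qquad v_q=\frac{2\pi e^2}{\kappa q}\left(1-e^{-2qd}\right).\tag{1}$$

Here $n$ is the concentration, $\kappa$ is the dielectric constant and $d$ is the distance to a gate. Shahbazyan and Raikh [4] asked whether such a wave survives when no electron can move farther than the localization length $\xi$.

Their argument involves two energies: the level spacing $I_0\sim1/g\xi^2$, where $g$ is the density of states, and the charging energy $U_\xi$ of a region of size $\xi$. They assumed that the interaction changes neither $\xi$ nor the overlap integrals. They also assumed that it raises the density of resonant pairs with excitation energy $\Gamma$ from $g^2\Gamma$ to $g^2(\Gamma+U_\xi)$, as it does in an impurity band [5]. The random phase approximation (RPA) then gave a plasmon with $q\xi\ll1$ in the range $I_0\lesssim\hbar\omega\lesssim U_\xi$. Its dispersion was found up to a numerical factor. The mode was only marginally defined, since its mean free path $l_p$ obeyed

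$$ql_p\sim\ln^{1/2}(\hbar\omega/I_0).\tag{2}$$

Other treatments of collective modes in disordered 2D systems are also approximate. They use a self-consistent current relaxation theory [6], a mean-field theory of the electron glass [7], or the elasticity theory of a pinned Wigner crystal [8]. The rigorous results on plasmons that we know of concern effective models of the clean gas, namely the quasi-bosonic Hamiltonian [9] and the linearized Hartree–Fock equation [10].

Here we prove that the plasmon exists for the full Hamiltonian of a class of disordered 2D systems. The class includes systems in which the electrons are strictly localized. We find that *the dispersion law is Eq. (1), coefficient included, and the quality factor grows as a power of the frequency rather than as a logarithm*. No pair approximation, RPA or crystalline order is used.

Section II explains why we do not proceed by counting pairs. Section III defines the model and states the result. Section IV collects the sum rules. The restoring force is calculated in Sec. V, and the effect of walls in Sec. VI. Section VII treats screening and completes the proof, and Sec. VIII discusses its scope.

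## II. PAIR DENSITY IN THE PRESENCE OF CHARGING

The pair density of Ref. [4] was obtained by treating regions of size $\xi$ as granules. For $\Gamma\gg I_0$ it implies that two neighboring granules have about $\Gamma(\Gamma+2U_\xi)/I_0^2$ transitions with energy below $\Gamma$. This count is incompatible with the stability of the ground state.

Take granules with level spacing $I_0$, no tunneling, and an arbitrary electrostatic energy that depends on their charges. In the ground state each granule is filled from the bottom. Move an electron from the $j$th level below the top occupied level of one granule to the $j'$th level above the lowest empty level of another. The final charges do not depend on $j$ and $j'$, so the cost is

$$\Gamma_{jj'}=\Gamma_{00}+(j+j')I_0,\qquad j,j'\ge0.\tag{3}$$

Stability requires $\Gamma_{00}\ge0$. Hence at most $(1+\Gamma/I_0)^2$ transitions in each direction have energy below $\Gamma$, whatever the value of $U_\xi$.

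Within the granule picture, the enhancement by $U_\xi/\Gamma$ is therefore absent for $I_0\ll\Gamma\ll U_\xi$. This does not affect Ref. [5], where only one level per site takes part. It does mean that the plasmon has to be established by another route.

## III. MODEL AND SURFACE PLASMON

### A. Hamiltonian

We measure lengths in $a=n^{-1/2}$, energies in $U=e^2/\kappa a$ and masses in $m$. Planck's constant then becomes $h=(I/U)^{1/2}$, where $I=\hbar^2/ma^2$. For $\xi\sim a$ the energies $I$ and $U$ are of the order of $I_0$ and $U_\xi$.

Consider $N$ electrons on a torus of side $L$ and area $A=L^2=N$. We write $f(\mathbf r)=A^{-1}\sum_{\mathbf k}f_{\mathbf k}e^{i\mathbf{kr}}$ and $\rho(\mathbf r)=\sum_i\delta(\mathbf r-\mathbf r_i)$. The interaction $v$ has zero mean and Fourier components $v_k=(2\pi/k)(1-e^{-2kd})$, with $1\le d\le\infty$. Thus $\omega_k^2=k^2v_k$. We often use that $v_k$ decreases with $k$ while $kv_k$ does not decrease. The Hamiltonian is

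$$H=K+W+\sum_iV_2(\mathbf r_i),\qquad K=-\frac{h^2}2\sum_i\nabla_i^2,$$
$$W=\sum_{i<j}v(\mathbf r_{ij})+\sum_i\left[V(\mathbf r_i)+V_1(\mathbf r_i)\right].\tag{4}$$

The short-range potential $V_1$ is any fixed smooth function with $|V_1|,|\nabla V_1|,|\nabla\nabla V_1|\le B\le1$.

The potential $V$ of the remote charges is a stationary centered Gaussian field with $\mathbb E|V_{\mathbf k}|^2=AS(k)$, where $\mathbb E$ is the disorder average. We assume that $S$ vanishes at $k=0$ and for $k>k_0$, where $k_0\le1$, and that

$$\mathbb E Z\le N,\qquad Z=\frac1A\sum_{\mathbf k\ne0}\frac{|V_{\mathbf k}|^2}{v_k}.\tag{5}$$

Such a potential corresponds to a modulation of the neutralizing background with relative r.m.s. amplitude at most $v_{k_0}^{-1/2}$.

We treat two cases.

**Case A (no walls).** Here $V_2=0$, while $d$ and $h$ are arbitrary. We set $p=0$.

**Case B (strict localization).** Here $d=\infty$, $\xi\ge1$ and $h\xi\le10^{-3}$. Take any grid of horizontal and vertical lines with spacings between $\xi/2$ and $\xi$. Shift it by a uniformly distributed vector independent of $V$. The wave function must vanish when any electron lies on a line. Each of these walls also has soft flanks:

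$$V_2(\mathbf r)=\sum_{\rm lines}\frac{\eta^2}{\cosh[{\rm dist}(\mathbf r,{\rm line})/\eta]},\qquad \eta=(h\xi)^{1/3},\qquad p=\frac h{\eta^2}=\Big(\frac h{\xi^2}\Big)^{1/3}.\tag{6}$$

The sum includes periodic images. In case B the number of electrons in every cell commutes with $H$. The system is thus an insulator, with the interaction fully included.

### B. Result

Let $\psi=|0\rangle$ be any real ground state, chosen as a measurable function of the disorder. We denote averages over it by $\langle\cdots\rangle$. The distribution of oscillator strength at wave vector $\mathbf q$ is

$$\nu_{\mathbf q}(d\omega)=\frac2{h^2Nq^2}\sum_n(E_n-E_0)\,|\langle n|\rho_{\mathbf q}|0\rangle|^2\,\delta\Big(\omega-\frac{E_n-E_0}h\Big)d\omega.\tag{7}$$

It is proportional to $\omega$ times the loss function and has total weight one. Its relative spread about $\omega_q$ is measured by

$$\delta_{\mathbf q}^2=\int\nu_{\mathbf q}(d\omega)\,\min\left\{(\omega/\omega_q-1)^2,\,1\right\}.\tag{8}$$

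The longitudinal current that follows a short field pulse is proportional to $\int\nu_{\mathbf q}\cos\omega t$. By the Cauchy–Schwarz inequality,

$$\Big|\int\nu_{\mathbf q}(d\omega)\cos\omega t-\cos\omega_qt\Big|\le\delta_{\mathbf q}\max\{2,\omega_qt\}.\tag{9}$$

Thus $1/\delta_{\mathbf q}$ bounds the quality factor from below. It is the quantity to compare with Eq. (2).

Define a pinning frequency and a pinning force by

$$\omega_0^2=k_0^2+B+p,\qquad F=k_0+B+p^{1/2}.\tag{10}$$

Below, $C$ and $c$ are positive constants that depend only on an upper bound for $h$. In particular, they do not depend on $L$, $d$ or $\xi$.

**Theorem.** *Let $2\pi/L\le Q\le k_0/4$. Suppose that for some $0<\zeta\le1$*

$$S(k)\ge\zeta^2v_k/k^2\qquad\text{for } Q/2\le k\le4Q.\tag{11}$$

*Then, in both cases A and B, the average of $\delta_{\mathbf q}^2$ over the disorder and over the wave vectors with $Q\le q\le2Q$ satisfies*

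$$\overline{\delta^2}\le C\left[\frac{\omega_0^2}{\omega_Q^2}+\varepsilon\ln^{1/2}\Big(2+\frac1\varepsilon\Big)\right],\qquad\varepsilon=\frac F{\zeta\omega_Q}.\tag{12}$$

Since $F\le C\omega_0$, the line is sharp for $\omega_Q\gg\omega_0/\zeta$. By Markov's inequality, this holds for all but a small fraction of samples and wave vectors.

### C. Frequency range

Take $S(k)=\zeta^2v_k/k^2$ for $k_1\le k\le k_0$, and $S=0$ otherwise. Without a gate, $S\propto k^{-3}$ is the spectrum of uncorrelated charges in the bulk of a substrate. Condition (5) holds with $\zeta^{-2}=C\ln(k_0/k_1)$. The theorem then covers all $2k_1\le Q\le k_0/4$ in a single ensemble. We give three examples, all with $U\gg I$.

*No gate, no walls.* Let $B=h^2$, so that the short-range disorder may be comparable to the Fermi energy. Take $k_1=h^2$ and $k_0=h^{4/3}$. Then $\omega_0\sim h$ and $F\sim h^{4/3}$, and in ordinary units Eq. (12) gives

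$$\overline{\delta^2}\le C\Big(\frac I{\hbar\omega}\Big)^2\ln\frac UI,\qquad I\lesssim\hbar\omega\lesssim I\,(U/I)^{1/6}.\tag{13}$$

Up to a logarithm, the quality factor grows at least linearly in $\hbar\omega/I$.

*With a gate.* Let $1\ll d\le1/h$, $B=h^2$, $k_0=h$ and $k_1=hd^{-1/2}$. The plasmon is acoustic. For $I\lesssim\hbar\omega\lesssim I(d/a)^{1/2}$ we get $\overline{\delta^2}\le C(I/\hbar\omega)\ln(d/a)$.

*Strictly localized electrons.* In case B let $B\le p$, $k_1=p$ and $k_0=p^{1/2}$. Then

$$\overline{\delta^2}\le C\,\frac{\omega_0}{\omega_Q}\ln\frac1p,\qquad 2p\le Q\le p^{1/2}/4.\tag{14}$$

Throughout this range $q\xi\le(h\xi^4)^{1/6}$. Now keep $\xi/a$ fixed and let $U/I\to\infty$. Then $q\xi\to0$, and the plasmon energies, which lie between $h^{7/6}U$ and $h^{13/12}U$, satisfy $I_0\ll\hbar\omega\ll U_\xi$. At the top of the range $\omega_0/\omega_Q\sim p^{1/4}\to0$. This is the wave proposed in Ref. [4] in the sense that it is carried by localized electrons, in the same frequency window and at a wavelength far exceeding $\xi$. Its quality factor, however, diverges as a power.

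## IV. SUM RULES AND ENERGY BOUND

### A. Three moments

For a smooth real function $f$, let $\hat f=\sum_if(\mathbf r_i)$ and

$$\mu_f(d\omega)=\frac2{h^2}\sum_n(E_n-E_0)\langle n|\hat f|0\rangle^2\,\delta\Big(\omega-\frac{E_n-E_0}h\Big)d\omega,$$

with real eigenstates $|n\rangle$. Then $\nu_{\mathbf q}=(\mu_{f_1}+\mu_{f_2})/N$, where $f_1=q^{-1}\cos\mathbf{qr}$ and $f_2=q^{-1}\sin\mathbf{qr}$. We use three standard moments [11].

The first is the $f$-sum rule,

$$\int\mu_f=\Big\langle\sum_i|\nabla f(\mathbf r_i)|^2\Big\rangle.\tag{15}$$

For the second, note that the ground-state energy $E_0(t)$ of $H+t\hat f$ is concave in $t$. Wherever it is twice differentiable, the variational principle gives

$$E_0'=\langle\hat f\rangle,\qquad\chi(f)\equiv\int\frac{\mu_f}{\omega^2}\le-E_0''.\tag{16}$$

By concavity, the inequality also holds in the sense of distributions in $t$. Level crossings only increase its right-hand side.

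For the third, call a smooth periodic field $\mathbf u$ admissible if its normal component vanishes on the walls, when there are any. For small $t$ the map $\mathbf r\to\mathbf r+t\mathbf u$ takes every cell onto itself. Let $\psi_t$ be the normalized state obtained by applying this map to all electrons, and let $e(t)=\langle\psi_t|H-E_0|\psi_t\rangle$. Denote its derivatives at $t=0$ by $e'[\mathbf u]$ and $e''[\mathbf u]$. Then

$$e'[\mathbf u]=0,\qquad\int\omega^2\mu_f\le e''[\nabla f]\quad\text{for admissible }\nabla f.\tag{17}$$

The first relation holds because $e(t)\ge e(0)=0$. To get the second, let $\mathcal A=\sum_i(\mathbf u_i\cdot\nabla_i+\frac12\,{\rm div}\,\mathbf u_i)$, where $\mathbf u_i=\nabla f(\mathbf r_i)$. Then $(H-E_0)\hat f\psi=-h^2\mathcal A\psi$ and $\psi_t=\psi-t\mathcal A\psi+o(t)$. Fatou's lemma gives

$$\int\omega^2\mu_f=2\sum_n(E_n-E_0)\langle n|\mathcal A|0\rangle^2\le\lim_{t\to0}2e(t)/t^2.$$

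The contributions of $W$ to $e'$ and $e''$ are the averages of $W'[\mathbf u]$ and $W''[\mathbf u]$, the derivatives of $W(\{\mathbf r_i+t\mathbf u_i\})$ at $t=0$. The Coulomb singularity causes no difficulty, because these derivatives are no more singular than $1/r_{ij}$.

The kinetic energy of $\psi_t$ equals

$$\frac{h^2}2\sum_i\int\Big|(1+t\nabla\mathbf u_i)^{-1}\Big(\nabla_i\psi-\tfrac12\psi\,\nabla\ln\det(1+t\nabla\mathbf u_i)\Big)\Big|^2.$$

If $|\nabla\mathbf u|\le C\Lambda$ and $|\nabla\nabla\mathbf u|\le C\Lambda^2$, its $j$th derivative ($j=1,2$) is therefore bounded by

$$C\Lambda^j\left(\langle K\rangle+h^2\Lambda^2N\right).\tag{18}$$

### B. Coulomb energy

Following Onsager [12], we split the interaction as

$$v=\phi_R-\frac{2\pi R}A+w_R,\qquad\phi_R(r)=\frac1r-\frac1{\sqrt{r^2+R^2}}.\tag{19}$$

Here $w_R$ has zero mean and Fourier components $(2\pi/k)(e^{-kR}-e^{-2kd})$. Short-range kernels such as $\phi_R$ are always summed over periodic images.

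We write $\phi=\phi_1$ and $w=w_1$. The function $\phi$ is comparable to $1/[r(1+r^2)]$. Direct differentiation gives

$$r|\nabla\phi|+r^2|\nabla\nabla\phi|\le C\phi,\qquad|\partial_{\mathbf k}^{\,j}w_k|\le C_jk^{-j}v_ke^{-k/2},\qquad|\partial_{\mathbf k}^{\,j}v_k|\le C_jk^{-j}v_k,\tag{20}$$

uniformly in $d$. Define the long-range energy and the local repulsion by

$$D=\frac1A\sum_{\mathbf k\ne0}v_ke^{-k/16}|\rho_{\mathbf k}|^2,\qquad c_i=\sum_{j\ne i}\phi(r_{ij}).\tag{21}$$

Use Eq. (19) with $R=1/16$. Then $\phi_R\ge c\phi$, the Fourier components of $w_R$ are at least $\frac12v_ke^{-k/16}$, and $w_R(0)\le C$. Also $|\sum_iV(\mathbf r_i)|\le C(ZD)^{1/2}$. Hence

$$W\ge c\Big(D+\sum_ic_i\Big)-C(N+Z).$$

On the other hand, $\mathbb E\langle K+W\rangle\le CN$. In case A this follows by taking a Fermi sea as a trial state, since its density is uniform and its exchange energy is negative. In case B it is shown independently in Sec. VI A. Therefore

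$$\mathbb E\Big\langle K+D+\sum_ic_i\Big\rangle\le CN.\tag{22}$$

We will also need a bound on smooth sums. If $G$ contains only harmonics with $k\le k_*\le2$, the Cauchy–Schwarz inequality gives

$$\Big|\sum_iG(\mathbf r_i)-\int G\Big|\le C\Big(\frac D{v_{k_*}}\int G^2\Big)^{1/2}.\tag{23}$$

## V. RESTORING FORCE FOR A SMOOTH DISPLACEMENT

The estimates (24) and (25) below hold for every configuration of the electrons.

### A. Second variation

Let $0<q\le k_0$, and let $\partial$ denote the derivative along $\mathbf q$. Then

$$W''[\nabla f_1]+W''[\nabla f_2]=\sum_{i\ne j}(1-\cos\mathbf q\mathbf r_{ij})\,\partial^2v(\mathbf r_{ij})+\sum_i\partial^2(V+V_1)(\mathbf r_i).$$

By Eq. (20), the part containing $\phi$ is at most $Cq^2\sum_ic_i$. The part containing $w$ equals

$$\frac1A\sum_{\mathbf k}\Big[\frac{T_{\mathbf k+\mathbf q}+T_{\mathbf k-\mathbf q}}2-T_{\mathbf k}\Big]|\rho_{\mathbf k}|^2,\qquad T_{\mathbf k}=\frac{(\mathbf{kq})^2}{q^2}w_k,\quad T_0=0.$$

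The term $\mathbf k=0$ is $Nq^2w_q\le N\omega_q^2$. For $\mathbf k\ne0$ the bracket is at most $Cq^2v_ke^{-k/16}$. When $k\ge2q$, this follows from Taylor's formula and Eq. (20). When $k<2q$, it follows from $T_{\mathbf k\pm\mathbf q}\le9q^2v_{3q}\le9q^2v_k$.

For the term containing $V$ we use Eq. (23) together with $\int(\partial^2V)^2\le k_0^4v_{k_0}Z$. Altogether,

$$W''[\nabla f_1]+W''[\nabla f_2]\le N\omega_q^2+Ck_0^2\Big(D+Z+\sum_ic_i\Big)+BN.\tag{24}$$

### B. First variation

Let $\mathbf u$ contain only harmonics with $k\le4Q$, and let $|\mathbf u|\le1$. By Bernstein's inequality, its $j$th derivatives are at most $CQ^j$. We claim that

$$\Big|W'[\mathbf u]-\int\mathbf u\cdot\nabla(V+v*\rho)\Big|\le Ck_0\Big(N+D+Z+\sum_ic_i\Big)+BN.\tag{25}$$

The part of $W'$ containing $\phi$ is at most $CQ\sum_ic_i$ in magnitude, and the part containing $V_1$ is at most $BN$. By Eq. (23) with $k_*=2k_0$, the part containing $V$ differs from $\int\mathbf u\cdot\nabla V$ by at most $Ck_0(DZ)^{1/2}$.

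With $\rho'=\rho-1$, the remaining part is

$$\int\mathbf u\cdot\nabla(w*\rho)+\int\rho'\,\mathbf u\cdot\nabla(w*\rho').$$

Replacing $w$ by $v$ in the first integral changes it by $|\int\rho\,(\phi*{\rm div}\,\mathbf u)|\le CQN$. It remains to prove a commutator estimate, of the type used in Ref. [13]:

$$\Big|\int\rho'\,\mathbf u\cdot\nabla(w*\rho')\Big|\le CQD.\tag{26}$$

Using a smooth dyadic partition of unity, write the multiplier $i\mathbf kw_k$ as $\sum_{j\ge0}\mathbf m_j$. Here $\mathbf m_0$ is supported in $k\le16Q$. For $j\ge1$, $\mathbf m_j$ is supported in $q_j/2\le k\le2q_j$, where $q_j=2^{j+3}Q$.

The term $j=0$ involves only harmonics of $\rho'$ with $k\le20Q$. Since $|\mathbf m_0|\le16Qv_{16Q}$, this term is at most $CQD$.

For $j\ge1$ we use that $\mathbf m_j$ is an antisymmetric operator, so the term equals $\frac12\int\rho'[\mathbf u,\mathbf m_j]\rho'$. It involves only harmonics of $\rho'$ with $q_j/4\le k\le4q_j$. Let $\check{\mathbf m}_j(\mathbf r)$ be the kernel of $\mathbf m_j$ in the plane. By Eq. (20), the norm of the commutator is at most

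$$\max|\nabla\mathbf u|\int r\,|\check{\mathbf m}_j(\mathbf r)|\,d\mathbf r\le CQv_{q_j}e^{-q_j/4}.$$

On the harmonics involved, this is at most $CQv_ke^{-k/16}$. Each harmonic occurs for at most five values of $j$. Summing over $j$ gives Eq. (26), and hence Eq. (25).

### C. Consequences

Let $\Phi=V+v*\langle\rho\rangle$ be the mean electrostatic potential. In case A we combine Eqs. (17), (22), (24) and (25) with Eq. (18) for $\Lambda=Q$. This gives two statements.

First, let $f$ contain only harmonics with $k\le4Q$, and let $|\nabla f|\le1$. It may depend on the disorder in any way. Then

$$\mathbb E\Big|\int\Phi\,\nabla^2f\Big|\le CFN.\tag{27}$$

Second, for $Q/2\le q\le4Q$,

$$\mathbb E\int\omega^2\left(\mu_{\tilde f_1}+\mu_{\tilde f_2}\right)\le N\left(\omega_q^2+C\omega_0^2\right),\qquad\mathbb E\int\mu_{f_j-\tilde f_j}\le CpN,\tag{28}$$

where $\tilde f_j=f_j$. The next section proves both statements in case B, with suitably modified functions $\tilde f_j$.

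## VI. EFFECT OF THE WALLS

A smooth displacement is not admissible in case B and has to be corrected near the walls. The correction is small because strong repulsion makes the state nearly classical, so that few electrons come close to a wall. We show this without assuming that they form a lattice.

### A. Energy cost of the walls

Divide the torus into equal squares with side between $1/2$ and $1$. Let $P$ be the Poisson kernel, the probability density with Fourier transform $e^{-k}$. Let $Y_\square$ be the maximum of $|V-P*V|+|\nabla V|+|\nabla\nabla V|$ within unit distance of a square $\square$. We write $Y_i$ for its value on the square containing $\mathbf r_i$.

By Eq. (5), these Gaussian fields and all their derivatives have variance at most $Ck_0$. The Sobolev inequality then gives

$$\mathbb E\,Y_\square^{\,j}\le C_jk_0^{j/2}.\tag{29}$$

Let $W_{\min}$ be the minimum of $W$ over all configurations. Averaging $W$ over independent uniform positions shows that $W_{\min}\le N$. We claim that every configuration satisfies

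$$W-W_{\min}\ge\sum_iz_i,\qquad z_i=\max\{c_i/2-9-Y_i,\,0\}.\tag{30}$$

This is a quantitative form of the separation property of Coulomb minimizers [14].

To prove it, displace each electron of a subset $\mathcal I$ independently, with distribution $P$. On average, the interaction of a pair changes from $v$ to $w_1$ if one member is displaced, and to $w_2$ if both are. We use Eq. (19), together with $\phi_2\ge\phi$ and $|V_1|\le1$. The mean decrease of $W$ is at least

$$\sum_{i\in\mathcal I}\left(c_i/2-2\pi-2-Y_i\right).$$

It cannot exceed $W-W_{\min}$. Choosing $\mathcal I=\{i:z_i>0\}$ gives Eq. (30).

We now build a trial state. Let $\{\mathbf R_i\}$ be a minimizer of $W$, chosen independently of the position of the grid. For this configuration Eq. (30) gives $c_i\le18+2Y_i$. A square therefore contains at most $C(1+Y_\square)$ of the points.

Since $\phi(r)\ge1/r-1$, every configuration has $r_{ij}\ge1/(1+c_i)$. Hence the discs of radius $\ell_i=h^{1/2}/[4(1+c_i)]$ around the points $\mathbf R_i$ are well separated. Each disc meets at most one horizontal and one vertical wall. It therefore contains a disc of radius $\ell_i/3$ that meets none: one of the four discs centered at $\mathbf R_i+(\pm\ell_i/3,\pm\ell_i/3)$ will do.

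Put one electron in the lowest Dirichlet state of each small disc, and antisymmetrize. The three parts of the energy are bounded as follows.

- The kinetic energy is at most $Ch\sum_i(1+Y_i)^2$.
- The gradient of $W$ vanishes at the minimizer. Thus $W-W_{\min}\le C\sum_i\ell_i^2(\sum_jR_{ij}^{-3}+1+Y_i)$. Since $\sum_jR_{ij}^{-3}\le Cc_i(1+c_i)^2$, this is at most $Ch\sum_i(1+Y_i)$.
- We have $|\nabla V_2|\le V_2/\eta$ and $\ell_i\le\eta$, so the flanks contribute at most $C\sum_iV_2(\mathbf R_i)$. The average of $V_2(\mathbf R_i)$ over the shift of the grid is at most $4\pi\eta^3/\xi=4\pi h$.

With Eq. (29) we obtain $\mathbb E(E_0-W_{\min})\le ChN$. This supplies the bound used in Eq. (22). Together with Eq. (30), it also gives

$$\mathbb E\Big\langle K+\sum_iz_i+\sum_iV_2(\mathbf r_i)\Big\rangle\le ChN.\tag{31}$$

### B. Electrons near the walls

Let $\mathcal S$ be the set of electrons within distance $\eta$ of a wall. For them $V_2\ge c\eta^2$, so $\mathbb E\langle|\mathcal S|\rangle\le CpN$. More generally,

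$$\mathbb E\langle\Xi\rangle\le C(p+k_0^2)N,\qquad\Xi=\sum_{i\in\mathcal S}(1+Y_i)^3+\eta^{-2}\sum_iz_i.\tag{32}$$

To see this, use $(1+Y)^3\le C(1+Y^4)$. The occupation numbers of the squares obey $\sum_\square N_\square^2\le N+C\sum_ic_i$. The Cauchy–Schwarz inequality and Eqs. (22) and (29) then give $\mathbb E\langle\sum_iY_i^4\rangle\le Ck_0^2N$.

Put $\lambda_i=\min\{1+c_i,1/\eta\}\ge1$. For each electron, either $c_i\le4(9+Y_i)$ or $z_i\ge c_i/4\ge9$. It follows that

$$\sum_{i\in\mathcal S}(1+c_i)\lambda_i^2\le C\Xi.\tag{33}$$

### C. Corrected displacement

Let $f$ be as in Eq. (27); the functions $f_1$ and $f_2$ are of this kind. Fix a smooth function $\beta$ supported in $(-1,1)$ with $\beta(0)=1$. If the vertical walls are at $x=x_j$, set

$$\tilde x(x)=x-\sum_j(x-x_j)\,\beta\Big(\frac{x-x_j}\eta\Big).$$

Define $\tilde y(y)$ in the same way, and let $\tilde f(x,y)=f(\tilde x,\tilde y)$.

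Since $\tilde x'(x_j)=0$, the field $\tilde{\mathbf u}=\nabla\tilde f$ is admissible. It is bounded, and it coincides with $\mathbf u=\nabla f$ farther than $\eta$ from the walls. Equation (18) applies to it with $\Lambda=1/\eta$. Moreover, $|\nabla\nabla V_2|\le V_2/\eta^2$. By Eq. (31), the contributions of $K$ and $V_2$ to $e'[\tilde{\mathbf u}]$ and $e''[\tilde{\mathbf u}]$ are therefore at most $CpN$ in mean absolute value.

For the contribution of $W$ we show that

$$|W''[\tilde{\mathbf u}]-W''[\mathbf u]|\le C\Xi,\qquad|W'[\tilde{\mathbf u}]-W'[\mathbf u]|\le C\Xi+C(D\Xi)^{1/2}.\tag{34}$$

Only terms involving an electron $i\in\mathcal S$ are changed. The one-body terms are bounded by $C\sum_{i\in\mathcal S}(1+Y_i)$.

For either field, the relative displacement of a pair is at most $C\min\{1,r_{ij}/\eta\}$. This is bounded both by $C$ and by $C\lambda_ir_{ij}$. The Hessian of $v$ is the periodized Hessian of $1/r$. The pair terms of $W''$ that involve $i$ therefore sum to at most $Cc_i\lambda_i^2$. Equation (33) now gives the first bound.

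For the second bound let $\mathbf b=\tilde{\mathbf u}-\mathbf u$. The part of $W'[\mathbf b]$ containing $\phi$ is at most $C\sum_{i\in\mathcal S}c_i\lambda_i$. The part containing $w$ is $\sum_i\mathbf b_i\cdot\nabla(w*\rho)(\mathbf r_i)$. We apply the Cauchy–Schwarz inequality in $\mathbf k$, using $k^2w_k^2e^{k/16}/v_k\le Ce^{-k}$. The square of this part is then at most

$$CD\sum_{i,j}\mathbf b_i\cdot\mathbf b_j\,P(\mathbf r_{ij})\le CD\sum_{i\in\mathcal S}(1+c_i)\le CD\Xi.$$

Here we used $P\le C\min\{1,\phi\}$. This proves Eq. (34).

Now apply Eq. (17) to $\tilde{\mathbf u}$, and use Eqs. (22), (24), (25), (32) and (34). This yields Eq. (27) and the first part of Eq. (28). The second part follows from Eq. (15), because $\nabla(f-\tilde f)$ is bounded and vanishes for $i\notin\mathcal S$.

## VII. SCREENING AND THE WIDTH OF THE PLASMON LINE

Equation (28) limits the oscillator strength at high frequencies. To exclude weight at low frequencies we need an upper bound on the static response. We obtain it by integrating by parts over the disorder, an idea taken from the theory of random-field systems [15].

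We may assume that $\varepsilon\le1/4$ and $\omega_0\le\omega_Q$. Otherwise Eq. (12) follows from $\delta_{\mathbf q}\le1$.

### A. Wave packets

Let $J_k$ be a fixed smooth function of $k/Q$ with $0\le J_k\le1$. It equals one for $Q\le k\le2Q$ and vanishes outside $Q/2<k<4Q$. Let the points $\mathbf r_\alpha$ form a square lattice of period $s=L/\lceil2QL\rceil$. Define charge packets and their potentials by

$$n_\alpha(\mathbf r)=\frac{\gamma s}A\sum_{\mathbf k}J_ke^{i\mathbf k(\mathbf r-\mathbf r_\alpha)},\qquad\mathcal V_\alpha=v*n_\alpha,\qquad\gamma=\frac\zeta{4\omega_Q}.$$

Because $2\pi/s>8Q$, the sum over $\alpha$ conserves momentum:

$$\sum_\alpha\mathcal V_\alpha(\mathbf r)\mathcal V_\alpha(\mathbf r')=\frac{\gamma^2}A\sum_{\mathbf k}J_k^2v_k^2\cos\mathbf k(\mathbf r-\mathbf r').\tag{35}$$

For $k\le4Q$ we have $k^2v_k\le16\omega_Q^2$, so Eq. (11) implies $\gamma^2J_k^2v_k^2\le S(k)$. We may therefore represent the disorder as

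$$V=\sum_\alpha t_\alpha\mathcal V_\alpha+V_{\rm rest},$$

where the $t_\alpha$ are independent standard Gaussian variables and $V_{\rm rest}$ is independent of them.

The measure $\mu_f$ is quadratic in $f$. The same summation over $\alpha$ thus gives

$$\sum_\alpha\mu_{\mathcal V_\alpha}=\gamma^2\sum_{\mathbf k}J_k^2v_k\,\omega_k^2\,\nu_{\mathbf k},\qquad\sum_\alpha\int n_\alpha\mathcal V_\alpha=\gamma^2\mathcal N.\tag{36}$$

Here $\mathcal N=\sum_{\mathbf k}J_k^2v_k$ lies between $cN\omega_Q^2$ and $CN\omega_Q^2$.

By Eq. (20), the packets decay faster than any power of $Q|\mathbf r-\mathbf r_\alpha|$. Since $s$ is comparable to $1/Q$, we have at every point

$$\sum_\alpha|\nabla\nabla^{-2}n_\alpha|\le C\gamma,\qquad\sum_\alpha|\nabla\mathcal V_\alpha|^2\le C\gamma^2\omega_Q^4.\tag{37}$$

### B. Static response

Let $X_\alpha=\int n_\alpha\Phi$. By Eq. (16),

$$X_\alpha=\frac{\partial E_0}{\partial t_\alpha}+\int n_\alpha V,\qquad\frac{\partial X_\alpha}{\partial t_\alpha}\le\int n_\alpha\mathcal V_\alpha-\chi(\mathcal V_\alpha),$$

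where the inequality is understood in the sense of distributions.

Put $M=[8\ln(1/\varepsilon)]^{1/2}$. Let $\tau(t)$ equal one for $|t|\le M$, fall linearly to zero at $|t|=M+1$, and vanish beyond. Write $\tau_\alpha=\tau(t_\alpha)$. Multiplying the inequality by $\tau_\alpha$ and integrating by parts with the Gaussian weight, we find

$$\mathbb E\left[\tau_\alpha\chi(\mathcal V_\alpha)\right]\le\int n_\alpha\mathcal V_\alpha-\mathbb E\left[(t_\alpha\tau_\alpha-\tau_\alpha')X_\alpha\right].$$

The sum over $\alpha$ of the expressions in the last bracket is $\int\Phi\nabla^2f$, with

$$f=\sum_\alpha(t_\alpha\tau_\alpha-\tau_\alpha')\nabla^{-2}n_\alpha.$$

By Eq. (37), $|\nabla f|\le CM\gamma$. The force balance (27) therefore gives

$$\mathbb E\sum_\alpha\tau_\alpha\chi(\mathcal V_\alpha)\le\gamma^2\mathcal N+CM\gamma FN\le\gamma^2\mathcal N(1+CM\varepsilon).\tag{38}$$

To remove the cutoff we pass to a small imaginary frequency $i\Omega$, with $\Omega^2=\varepsilon\omega_Q^2$. By Eq. (15),

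$$\sum_\alpha\int\frac{\mu_{\mathcal V_\alpha}}{\omega^2+\Omega^2}\le\sum_\alpha\tau_\alpha\chi(\mathcal V_\alpha)+\frac1{\Omega^2}\Big\langle\sum_iG(\mathbf r_i)\Big\rangle,\qquad G=\sum_\alpha(1-\tau_\alpha)|\nabla\mathcal V_\alpha|^2.$$

The function $G$ contains only harmonics with $k\le8Q\le2$. It satisfies $0\le G\le C\gamma^2\omega_Q^4$ and $\mathbb E\int G\le C\gamma^2\omega_Q^4Ne^{-M^2/2}$. Equations (22) and (23) then give

$$\mathbb E\Big\langle\sum_iG(\mathbf r_i)\Big\rangle\le C\gamma^2\omega_Q^4Ne^{-M^2/4}=C\gamma^2\omega_Q^4N\varepsilon^2.$$

Let $\langle\!\langle\cdots\rangle\!\rangle$ denote the average over $\nu_{\mathbf k}$, over the disorder, and over $\mathbf k$ with weights $J_k^2v_k/\mathcal N$. Put $x=\omega^2/\omega_k^2$ and $y=\Omega^2/\omega_k^2$, so that $y\le4\varepsilon\le1$. The last two estimates, together with Eqs. (36) and (38), yield

$$\Big\langle\!\Big\langle\frac1{x+y}\Big\rangle\!\Big\rangle\le1+CM\varepsilon.\tag{39}$$

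### C. Completion of the proof

The quantity $[\mathbb E\sum_{j=1,2}\int\min\{x,4\}\,\mu_{f_j}]^{1/2}$ is a seminorm of the pair $(f_1,f_2)$. Apply the triangle inequality to $f_j=\tilde f_j+(f_j-\tilde f_j)$ and use Eq. (28). This gives

$$\langle\!\langle\min\{x,4\}\rangle\!\rangle\le1+C\omega_0^2/\omega_Q^2+Cp^{1/2}.\tag{40}$$

Here $p^{1/2}\le F\le C\varepsilon$, because $\zeta\omega_Q\le C$.

Now consider the function

$$\Theta=\min\{x,4\}+\frac1{x+y}+y-2.$$

For $x\le4$ it equals $(x+y-1)^2/(x+y)$, and for $x>4$ it is at least 2. Since $|\sqrt x-1|\le|x-1|$, we have in both cases

$$\min\{(\sqrt x-1)^2,1\}\le10\,\Theta+2y^2.$$

Equations (39) and (40) show that $\langle\!\langle\Theta\rangle\!\rangle\le C\omega_0^2/\omega_Q^2+CM\varepsilon$. The weighted average of $\mathbb E\,\delta_{\mathbf k}^2$ therefore obeys the same bound. On the annulus $Q\le k\le2Q$ the weights are at least a constant times the uniform ones. This proves Eq. (12). $\blacksquare$

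## VIII. CONCLUSION

We have proved that a disordered 2D system of interacting electrons carries a plasma wave with the dispersion law (1), and that this remains true when the electrons are confined to cells much smaller than the wavelength. The wave is not built from resonant pairs. Almost all electrons take part in it, each moving a short distance within its own cell. The mode thus exhausts the $f$-sum rule, which is why its frequency involves only $n$, $m$ and $v_q$. Coulomb correlations enter in two ways: they keep most electrons away from the walls, Eq. (31), and they screen the remote charges, Eq. (39).

The result has the following limits.

1. It requires the long-wavelength disorder (11), and it concerns averages over samples and over an octave of wave vectors.
2. Localization of the interacting system is established only in case B, where the walls enforce it. In case A the theorem holds for a localized ground state as for any other, but it does not decide which one occurs.
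3. We do not obtain a plasmon below the elastic scattering rate of a weakly disordered gas, the regime emphasized in Ref. [4]. Section II shows that the granule argument given there does not establish such a mode either.
4. The exponents are not claimed to be optimal. In case B the proved growth of the quality factor with $U/I$ is slow.

Let us also relate the method to earlier uses of sum rules. Estimating a width from three frequency moments is standard [11], and the same moments have been applied to layered Coulomb systems [16]. There the long-wavelength static response is an input, supplied by the compressibility sum rule. For a glassy insulator this input is not available in advance, and for impenetrable walls the third-moment rule cannot be applied to a plane wave. Sections VII and VI remove these two obstacles.

It remains open whether condition (11) can be dropped, so that short-range disorder alone would be covered.
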